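\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\gE}{\mathfrak E}
\newcommand{\gF}{\mathfrak F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Finiteness of brane configurations]{Finiteness of supersymmetric brane configurations}
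\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every toroidal orientifold, of any dimension, carries up to duality only finitely many charge configurations of supersymmetric flat branes cancelling its tadpoles. This extends a theorem of Douglas and Taylor on factorizable branes on $T^6/\Z_2^2$. For Calabi--Yau threefolds we show that the analogous Diophantine system can have infinitely many solutions at arbitrarily large volume. If the supersymmetry equation is imposed pointwise, finiteness holds at large volume on every threefold and every rational polyhedral subcone of the nef cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To build a supersymmetric brane model on an orientifold one has to write a fixed integral vector, the charge of the orientifold planes, as a sum of brane charges which are all calibrated at a common point of the moduli space. For fixed moduli the number of solutions is easily bounded. But the moduli space is not compact, and a supersymmetric brane may contribute negatively to some of the charges. It is therefore not clear whether the total number of solutions is finite, as the finiteness conjectures on string vacua \cite{AD} would suggest. The question was raised for $T^6/\Z_2^2$ in \cite{BGHLW}. Douglas and Taylor \cite{DT} answered it for this orientifold and for branes that are products of three circles, and Loges and Shiu later counted these solutions \cite{LS}. Finiteness was also checked on a few other quotients of $T^6$ by explicit computation, see \cite{GLS,GH}. These proofs depend on the orientifold at hand, and they do not treat non-factorizable or coisotropic branes.

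In \cite[Section 5]{DT} Douglas and Taylor proposed to extend their analysis to Calabi--Yau orientifolds. For magnetized D9-branes and D5-branes this leads to a Diophantine system involving only the intersection form, the second Chern class and the K\"ahler cone. Cveti\v c, Halverson, Klevers and Song \cite{CHKS} recorded the expectation that finiteness is a general consequence of supersymmetry and tadpole cancellation. They proved it at large volume for smooth elliptic threefolds over bases satisfying a list of conditions, which hold for del Pezzo surfaces and for the sixteen reflexive toric surfaces. To our knowledge this is the strongest published result on that system.

For closed string fluxes a general theorem is available. Bakker, Grimm, Schnell and Tsimerman \cite{BGST} proved finiteness for self-dual classes in variations of Hodge structure, using the fact \cite{BKT} that Hodge metrics stay in finitely many Siegel sets. Their theorem concerns one vector subject to a quadratic equation, whereas a brane configuration consists of an unspecified number of vectors subject to linear equations.

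In this paper we solve the finiteness problem for flat branes on all toroidal orientifolds, and we determine what remains true for magnetized branes on an arbitrary threefold at large volume. The main idea is that a supersymmetric configuration has least mass among all configurations of the same total charge. On the other hand, we show that among infinitely many configurations one is always lighter than another \emph{at every point of a Siegel set}.

In Section \ref{sec:criterion} we turn this into a finiteness criterion for decompositions of a lattice vector, Theorem \ref{thm:criterion}. In Section \ref{sec:tori} we apply it to toroidal orientifolds of any dimension, allowing all flat branes, all flat metrics and all constant $B$-fields, Theorem \ref{thm:tori}. In Section \ref{sec:D9} we show that the system of \cite{DT,CHKS} has infinitely many solutions on a Calabi--Yau threefold of Picard number two, Proposition \ref{prop:infinite}. These solutions violate an inequality implied by the pointwise supersymmetry equation. With this inequality we prove finiteness at large volume on every rational polyhedral subcone of the nef cone of any threefold, Theorem \ref{thm:D9}. Under the Morrison--Kawamata cone conjecture this covers the whole large volume region up to automorphisms, Corollary \ref{cor:cone}. Section \ref{sec:D7} contains the counterpart for O3/O7 orientifolds with a fixed rational $B$-field, where the branes are arbitrary pure two-dimensional sheaves, Theorem \ref{thm:D7}.

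Unlike those of \cite{DT,CHKS}, our bounds are not effective. We do not treat curved branes on tori at finite volume, nor non-abelian D9-branes on threefolds.

\section{Preliminaries}

Throughout, $\Lambda$ is a free abelian group of finite rank. For a scalar product $h$ on $\Lambda_\R$ we write $h(x)=h(x,x)$.

\subsection{Reduced scalar products}

\begin{defi}
Let $e=(e_1,\dots,e_r)$ be a basis of $\Lambda_\Q$ and let $C\ge1$. A scalar product $h$ is \emph{$(e,C)$-reduced} if
\[
|h(e_a,e_b)|\le C\,h(e_a)\ \text{ for all }a,b,\qquad \prod_a h(e_a)\le C\det\big(h(e_a,e_b)\big).
\]
A set $\cH$ of scalar products is \emph{of Siegel type} if there are a constant $C$ and finitely many bases such that each $h\in\cH$ is $(e,C)$-reduced for one of these bases $e$.
\end{defi}

The classical Siegel sets of positive definite forms are of Siegel type. The property is preserved by finite unions, by the action of an element of $\GL(\Lambda_\Q)$, and by rescaling each member of $\cH$ separately. We shall use two sources of such sets.

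\begin{thm}[{\cite[Theorem 6.5]{BHC}}]\label{thm:BHC}
Let $Z\subset\GL(\Lambda_\Q)$ be an algebraic $\Q$-subgroup such that $Z(\R)$ is stable under taking adjoints for a scalar product $h_0$. Let $\Gamma$ have finite index in $Z(\R)\cap\GL(\Lambda)$. Then $Z(\R)\cdot h_0=\Gamma\cdot\cH$ for a set $\cH$ of Siegel type.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5, in the form proved in \S4.5]{BKT}}]\label{thm:BKT}
Consider a polarized variation of integral Hodge structure with unipotent monodromy on a product of $p$ punctured discs. Its Hodge metrics at the points $(z_1,\dots,z_p)$ of the universal cover with $|\operatorname{Re}z_i|\le1$ and $\operatorname{Im}z_i\ge1$ form a set of Siegel type.
\end{thm}

\subsection{Hodge metrics on threefolds}\label{sub:threefolds}

Let $X$ be a smooth complex projective threefold. We denote by $N^1$ the lattice of numerical classes of divisors and by $N_1$ the dual lattice, and we write intersection products by juxtaposition. We fix an ample class $A\in N^1$. A \emph{rational polyhedral nef cone} is a cone $\Pi\subset N^1_\R$ generated by finitely many primitive nef classes $L_1,\dots,L_p\in N^1$. These need not be ample or big.

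For an ample class $J\in N^1_\R$ and $x,y\in N^1_\R$ put
\[
h_J(x,y)=\frac32\,\frac{(J^2x)(J^2y)}{J^3}-Jxy,\qquad
q_J(x,y)=2\,\frac{(AJx)(AJy)}{AJ^2}-Axy .
\]
If $x=\lambda J+\xi$ with $J^2\xi=0$, then $h_J(x)=\frac12\lambda^2J^3-J\xi^2$. By the Hodge index theorem $h_J$ is a scalar product, and
\begin{equation}\label{eq:CS}
(J^2x)^2\le 2J^3\,h_J(x),\qquad (Jxy)^2\le4h_J(x)h_J(y).
\end{equation}
In the same way $q_J$ is a scalar product and $(Axy)^2\le q_J(x)q_J(y)$.

\begin{lem}\label{lem:compare}
If $R>0$ and $J-RA$ is nef, then $R\,q_J(x)\le19\,h_J(x)$ for all $x$.
\end{lem}

\begin{proof}
Let $M\ne0$ be a nef class such that $J-M$ is nef. Then $h_J(M)\le\frac32J^2M$. The Hodge index theorem and \eqref{eq:CS} give
\[
Mx^2\le \frac{(JMx)^2}{J^2M}\le6h_J(x).
\]
For $M=RA$ we get $R(AJx)^2/AJ^2\le6h_J(x)$. For $M=J-RA$ we get $-RAx^2=-Jx^2+Mx^2\le7h_J(x)$, which also holds if $M=0$.
\end{proof}

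\begin{prop}\label{prop:hodge}
Let $\Pi$ be a rational polyhedral nef cone. The forms $h_J$, for $J\in\Pi$ ample, are restrictions of the members of a set of Siegel type on a lattice containing $N^1$.
\end{prop}

\begin{proof}
We use the standard nilpotent orbit attached to the K\"ahler cone. Let $V=V_0\oplus\dots\oplus V_3=\Z\oplus N^1\oplus N_1\oplus\Z$, with its ring structure and the alternating form
\[
\langle a,b\rangle=a_0b_3-a_1b_2+a_2b_1-a_3b_0 .
\]
This form is invariant under multiplication by $e^B$ for $B\in N^1_\R$. Let $\mathrm{Fil}^k=\bigoplus_{l\le3-k}V_{l,\mathbb C}$. For ample $J$ the filtration $e^{iJ}\mathrm{Fil}^\bullet$ is a Hodge structure of weight three. Its $(3,0)$-part is spanned by $e^{iJ}$, and its $(2,1)$-part by $e^{iJ}(J+\frac32i)$ and the classes $\xi+iJ\xi$ with $J^2\xi=0$. Its Weil operator $\mathsf C$ therefore satisfies
\[
\mathsf C(1)=-\frac{J^3}{6},\qquad \mathsf C(x)=\frac32\,\frac{J^2x}{J^3}\,J^2-Jx\quad(x\in N^1_\R),\qquad \mathsf C^2=-1 .
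\]
So $\langle \mathsf C\,\cdot,\cdot\rangle$ is positive definite and restricts to $h_J$ on $N^1_\R$.

Let $I\subset\{1,\dots,p\}$ be such that $\sum_{i\in I}L_i$ is ample. The operators $e^{6L_i}$ preserve $V$, and $L_i\mathrm{Fil}^k\subset\mathrm{Fil}^{k-1}$. Hence $\exp(6\sum_{i\in I}z_iL_i)\mathrm{Fil}^\bullet$, for $\operatorname{Im}z_i>0$, is a variation to which Theorem \ref{thm:BKT} applies. Every ample $J\in\Pi$ has a positive multiple of the form $6\sum_{i\in I}t_iL_i$ with all $t_i\ge1$, for one of the finitely many such $I$. Since $h_{\lambda J}=\lambda h_J$, the assertion follows.
\end{proof}

\section{A finiteness criterion}\label{sec:criterion}

In this section $\cH$ is a set of Siegel type on $\Lambda$. For diagonal forms the second part of the next lemma amounts to Dickson's lemma on antichains in $\mathbb N^r$.

\begin{lem}\label{lem:key}\leavevmode
\begin{enumerate}
\item For $x,y\in\Lambda$ the ratio $|h(x,y)|/h(x)$ is bounded on $\cH$, provided $x\ne0$.
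\item Every sequence in $\Lambda$ has a subsequence $(x_k)$ with the following property. For each $j$ there is $k_0$ such that
\begin{equation}\label{eq:gain}
h(x_k)-h(x_j)\ge\tfrac12\,h(x_k-x_j)\qquad\text{for all }k\ge k_0\text{ and all }h\in\cH .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be $(e,C)$-reduced. The Gram matrix of the vectors $e_a/\sqrt{h(e_a)}$ has trace $r$ and determinant at least $1/C$. Its eigenvalues are thus at least $1/(Cr^{r-1})$. For $u=\sum u_ae_a$ this means $\sum u_a^2h(e_a)\le Cr^{r-1}h(u)$. If $u\ne0$, let $\nu(u)$ be the least of the non-zero numbers $|u_a|$. For $y=\sum y_be_b$ we obtain
\begin{equation}\label{eq:cross}
|h(u,y)|\le C\sum_b|y_b|\sum_a|u_a|h(e_a)\le\frac{C^2r^{r-1}\sum_b|y_b|}{\nu(u)}\,h(u).
\end{equation}
Only finitely many bases are involved, so this proves (1).

For (2), note that the coordinates of elements of $\Lambda$ in these bases have bounded denominators. Choose a subsequence along which each coordinate, in each basis, is either constant or tends to infinity in absolute value. If this subsequence is constant there is nothing to prove. Otherwise fix $j$ and put $u=x_k-x_j$. Then $\nu(u)\to\infty$ in every basis. By \eqref{eq:cross} we have $|h(u,x_j)|\le\frac14h(u)$ for all $h\in\cH$ once $k$ is large. Now use $h(x_k)-h(x_j)=h(u)+2h(u,x_j)$.
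\end{proof}

Let $S$ be an arbitrary subset of $\Lambda\setminus\{0\}$ and let $v\in\Lambda$. An \emph{$S$-decomposition} of $v$ is a finite multiset $\{\gamma_1,\dots,\gamma_m\}$ of elements of $S$ with sum $v$. The number $m$ is not fixed. The \emph{$h$-mass} of the decomposition is $\sum_a\sqrt{h(\gamma_a)}$. We call the decomposition \emph{$h$-minimal} if no $S$-decomposition of $v$ has smaller $h$-mass.

\begin{thm}\label{thm:criterion}
Only finitely many $S$-decompositions of $v$ are $h$-minimal for some $h\in\cH$.
\end{thm}

\begin{proof}
Write $x\preceq y$ if $x=y$ or if $h(x)<h(y)$ for all $h\in\cH$. By Lemma \ref{lem:key}(2) every sequence in $\Lambda$ contains terms $x_j\preceq x_k$ with $j<k$. In other words, $\preceq$ is a well-quasi-order.

Higman's lemma \cite{Hi} says that the finite sequences in a well-quasi-ordered set are again well-quasi-ordered by termwise domination along an embedding. So any infinite set of decompositions contains two distinct members $\delta,\delta'$ with an injection of multisets $\iota:\delta\to\delta'$ such that $\gamma\preceq\iota(\gamma)$ for all $\gamma\in\delta$. Since $\delta\ne\delta'$, either $\iota$ is not surjective or $\iota(\gamma)\ne\gamma$ for some $\gamma$. In both cases $\delta$ has strictly smaller $h$-mass than $\delta'$ for every $h\in\cH$. Hence $\delta'$ is not $h$-minimal for any $h\in\cH$.
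\end{proof}

\begin{ex}\label{ex:DT}
Let $\Lambda=(\Z^2)^{\otimes n}$ and let $S$ consist of the non-zero tensors $\gamma=\bigotimes_l(n_l,m_l)$. For $j\in\R_{>0}^n$ let $Z_j$ be the linear form on $\Lambda$ given by $Z_j(\gamma)=\prod_l(j_ln_l+im_l)$. On $S$ the function $|Z_j|^2=\prod_l(j_l^2n_l^2+m_l^2)$ agrees with a diagonal quadratic form, and the diagonal forms are a set of Siegel type. A decomposition of $v$ whose terms $Z_j(\gamma_a)$ all have the same phase is minimal, by the triangle inequality. So each tensor $v$ has only finitely many such decompositions as $j$ varies. For $n=3$ and a particular $v$ this is the theorem of \cite[Section 2.4]{DT}.
\end{ex}

\section{Flat branes on toroidal orientifolds}\label{sec:tori}

Let $T=\R^n/\Z^n$ and let $\Lambda=H^\bullet(T,\Z)$, viewed as a lattice of constant forms. A \emph{background} is a pair $(g,B)$ of a flat metric and a constant real two-form. It defines the scalar product
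\[
h_{g,B}(\gamma)=\vol_g(T)^2\,|e^{-B}\wedge\gamma|_g^2 .
\]

\subsection{Charges and masses}

A \emph{flat brane} is an oriented affine subtorus $W$ with a projectively flat unitary bundle of constant curvature. If the Chern character of the bundle is $re^F$, the \emph{charge} of the brane is $\gamma=r[W]\wedge e^F\in\Lambda$. Branes at arbitrary angles, oblique fluxes and coisotropic branes are all included.

The form $[W]$ is the conormal volume form of $W$, scaled to length $\vol(W)/\vol(T)$. For a two-form $\phi$ with eigenvalues $\pm i\lambda_l$ one has $|e^\phi|^2=\prod(1+\lambda_l^2)=\det(1+\phi)$. The Dirac--Born--Infeld mass of the brane is therefore
\[
r\int_W\sqrt{\det\big((g-B)|_W+F\big)}=\sqrt{h_{g,B}(\gamma)} .
\]
Let $S$ be the set of integral pure spinors, that is, of non-zero elements of $\Lambda$ of the form $\nu\wedge e^F$ with $\nu$ a decomposable real form and $F$ a real two-form. It contains the charges of all flat branes.

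\begin{defi}\label{def:calibrated}
An $S$-decomposition is \emph{calibrated} in the background $(g,B)$ if there is a linear form $\varphi$ on $\Lambda_\R$ with $\varphi\le\sqrt{h_{g,B}}$ on $S$ and with equality for every term of the decomposition.
\end{defi}

Branes preserving a common supersymmetry are calibrated by a generalized calibration \cite{HaL,Ko,MS}, which is such a linear form. On $T^6$ it is induced by $\operatorname{Re}\Omega$ in type IIA and by $\operatorname{Re}(e^{i\theta}e^{i\omega})$ in type IIB. So Definition \ref{def:calibrated} covers every supersymmetric configuration of flat branes. We count the orbifold and orientifold images of the branes among the terms, so that tadpole cancellation prescribes the sum $v$.

\subsection{Orientifolds and their dualities}

Exterior multiplication and contraction make $\Lambda_\Q$ the spinor module of the split quadratic space $\Q^n\oplus(\Q^n)^*$. Let $G\subset\GL(\Lambda_\Q)$ be the image of $\Spin(n,n)$. The identity component $G(\R)^+$ preserves the set of real pure spinors \cite{Ch}.

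We rescale each $h_{g,B}$ to have determinant one, which does not affect Definition \ref{def:calibrated}. The rescaled forms make up one orbit $\cX$ of $G(\R)^+$, namely its symmetric space. Indeed, $G(\R)$ is self-adjoint for the standard form, and the parabolic subgroup generated by $\GL_n^+(\R)$ and the operators $e^B$ acts transitively on the symmetric space.

By an \emph{orientifold group} we mean any finite subgroup $P\subset\GL(\Lambda_\Q)$ normalizing $G$. In the geometric case its elements are composed of automorphisms of $T$, integral shifts of $B$, signs, and the worldsheet parity, which acts by $(-1)^{k(k-1)/2}$ on $k$-forms. The backgrounds of the orientifold form the fixed locus $\cX^P$. Let $Z$ be the centralizer of $P$ in $G$. The group
\[
\Gamma=Z(\R)^+\cap\GL(\Lambda)
\]
consists of T-dualities of the orientifold. It preserves $S$ and $\cX^P$.

\begin{rem}\label{rem:Oplane}
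The charge of the orientifold planes is fixed by $\Gamma$. To see this, take an element of $P$ that produces such a plane. It acts on the Lie algebra of $G$ through an involution of $\R^n\oplus(\R^n)^*$ which reverses the sign of the quadratic form. For the worldsheet parity combined with an involution $\sigma$ of $T$, this is $(x,\xi)\mapsto(\sigma x,-\sigma^*\xi)$. The two eigenspaces are rational and maximal isotropic, and the charge of the plane lies on the pure spinor line of one of them. The connected group $Z(\R)^+$ preserves both eigenspaces, so it acts on this rational line by positive scalars. On $\Gamma$ these scalars are equal to $1$.
\end{rem}

\begin{thm}\label{thm:tori}
Let $P$ be an orientifold group on a torus of any dimension. Let $v\in\Lambda$ be a class whose stabilizer $\Gamma_v$ has finite index in $\Gamma$, for instance the charge of the orientifold planes. Then the $S$-decompositions of $v$ that are calibrated in some background of $\cX^P$ form finitely many $\Gamma_v$-orbits.
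\end{thm}

\begin{proof}
We may assume that there is a point $h_0\in\cX^P$. With respect to $h_0$ the elements of $P$ are orthogonal and $G(\R)$ is self-adjoint. Hence $Z(\R)$ is self-adjoint. Each $h\in\cX$ equals $h_0(e^Y\cdot,e^Y\cdot)$ for a unique self-adjoint $Y$ in the Lie algebra of $G(\R)$. By uniqueness, $h$ is $P$-invariant exactly when $Y$ commutes with $P$. Thus $\cX^P=Z(\R)^+\cdot h_0$, and Theorem \ref{thm:BHC} gives $\cX^P\subset\Gamma_v\cdot\cH$ with $\cH$ of Siegel type.

A decomposition of $v$ calibrated by $\varphi$ has mass $\varphi(v)$, and every other $S$-decomposition of $v$ has mass at least $\varphi(v)$. So a calibrated decomposition is minimal. After translation by an element of $\Gamma_v$ it is $h$-minimal for some $h\in\cH$, and Theorem \ref{thm:criterion} applies.
\end{proof}

As in \cite{DT}, the statement concerns untwisted charges. The K-theory constraints and the twisted tadpole conditions can only remove solutions.

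\section{Magnetized branes on threefolds}\label{sec:D9}

We keep the notation of Section \ref{sub:threefolds}, and we fix an integer $N\ge1$ and a class $\tau\in N_{1,\R}$. On a Calabi--Yau threefold with an O9-plane one has $N=16$ and $\tau=c_2(X)$.

\subsection{Supersymmetry conditions}

A \emph{configuration} is a tuple $(F_1,\dots,F_N)\in(N^1)^N$ such that
\begin{equation}\label{eq:tadpole}
\tau+\sum_\alpha F_\alpha^2\quad\text{is non-negative on the nef cone.}
\end{equation}
The $F_\alpha$ are the fluxes on the D9-branes. Tadpole cancellation says that the class in \eqref{eq:tadpole} is that of the curve wrapped by the D5-branes \cite[(2.1), (2.3)]{CHKS}.

\begin{defi}
A configuration is \emph{supersymmetric} for an ample class $J$ if there are a K\"ahler form $\omega\in J$ and closed real $(1,1)$-forms $f_\alpha\in F_\alpha$ such that $3\omega^2f_\alpha=f_\alpha^3$ and $\omega^3>3\omega f_\alpha^2$ at every point of $X$.
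\end{defi}

This is the equation of \cite{MMMS}, also known as the deformed Hermitian Yang--Mills equation of phase zero. The system studied in \cite[(2.4)]{CHKS} retains only its integrated form
\begin{equation}\label{eq:integrated}
3J^2F_\alpha=F_\alpha^3,\qquad J^3>3JF_\alpha^2 .
\end{equation}
For constant forms on a torus the two versions are equivalent. In general the pointwise version says more.

\begin{lem}\label{lem:pointwise}
A configuration which is supersymmetric for $J$ satisfies, for all $\alpha$,
\begin{equation}\label{eq:strong}
3J^2F_\alpha=F_\alpha^3,\qquad |F_\alpha^3|\le-3JF_\alpha^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the eigenvalues $\lambda_l$ of $f_\alpha$ with respect to $\omega$. The hypothesis reads $\sigma_1=\sigma_3$ and $\sigma_2<1$. Since $\prod(1+i\lambda_l)=1-\sigma_2+i(\sigma_1-\sigma_3)$, H\"older's inequality gives
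\[
1-\sigma_2=\prod_l(1+\lambda_l^2)^{1/2}\ge(1+|\sigma_3|^{2/3})^{3/2}\ge1+|\sigma_3| .
\]
Now integrate, using $f_\alpha^3=\sigma_3\omega^3$ and $3\omega f_\alpha^2=\sigma_2\omega^3$.
\end{proof}

\subsection{The integrated system}

\begin{prop}\label{prop:infinite}
There are a smooth simply connected Calabi--Yau threefold $X$ of Picard number two, a class $F\in N^1$ and an ample class $J$ with the following property. For every integer $k\ge1$ the pair $(kF,kJ)$ satisfies \eqref{eq:integrated}, and $c_2(X)+16(kF)^2$ is the class of an effective curve.
\end{prop}

\begin{proof}
Let $Y$ be the blow-up of $\PP^4$ at a point $o$, with hyperplane class $H$ and exceptional divisor $E$. The class $-K_Y=5H-3E$ is very ample. Let $X$ be a general member, that is, the strict transform of a quintic $x_0^2f_3+x_0f_4+f_5=0$ with a triple point at $o$. By the Lefschetz theorem $X$ is simply connected and $N^1=\Z H\oplus\Z D$, where $D=E\cap X$ is a cubic surface. We have
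\[
H^3=5,\qquad HD=0,\qquad D^3=3 .
\]
The classes $H$ and $H-D$ are nef. The dual basis is given by the strict transform of a line through $o$ on which $f_3=f_4=f_5=0$, and by a line in $D$. Hence an integral curve class is effective as soon as it is non-negative on $H$ and $H-D$.

Take $F=7H+9D$. Then $F^2H=245$ and $F^2(H-D)=2$. Since $c_2(X)$ is non-negative on nef classes \cite{Mi}, the class $c_2(X)+16k^2F^2$ is effective. For the ample class $J_0=20H-19D$ we find
\[
J_0^3=19423,\qquad J_0^2F=23747,\qquad J_0F^2=283,\qquad F^3=3902 .
\]
Put $J=\lambda J_0$, where $\lambda>0$ and $\lambda^2=3902/71241$. Then $3J^2F=F^3$. Moreover $\lambda^2>1/20$, so $\lambda^2J_0^3>849=3J_0F^2$, which is the inequality in \eqref{eq:integrated}. Both conditions are homogeneous in $(F,J)$.
\end{proof}

The classes $kJ$ lie on a ray in the interior of the K\"ahler cone, so no large volume assumption excludes them. Thus the theorem of \cite{CHKS} does not extend to all Calabi--Yau threefolds. However $JF^2>0$, so by Lemma \ref{lem:pointwise} these configurations are not supersymmetric.

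\subsection{The pointwise system}

\begin{thm}\label{thm:D9}
Let $X$ be a smooth complex projective threefold and let $\Pi$ be a rational polyhedral nef cone. There is $R>0$ such that only finitely many configurations satisfy \eqref{eq:strong} for some $J\in\Pi$ with $J-RA$ nef. In particular, only finitely many are supersymmetric for such a class $J$.
\end{thm}

\begin{proof}
Suppose not. Then there are pairwise distinct configurations $(F_{k,\alpha})_\alpha$ satisfying \eqref{eq:strong} for classes $J_k\in\Pi$, with $J_k-R_kA$ nef and $R_k\to\infty$. Write $J_k$ as a non-negative combination of the $L_i$, and let $s_k$ be the largest coefficient. After passing to a subsequence we may assume the following.
\begin{itemize}
\item The coefficient $s_k$ always belongs to the same generator $L$. So $J_k=O(s_k)$ and $J_k-s_kL$ is nef.
\item For each $i$ the integers $L_i\sum_\alpha F_{k,\alpha}^2$ are non-decreasing in $k$. This is possible because they are bounded below by \eqref{eq:tadpole}.
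\item For each $\alpha$ the sequence $(F_{k,\alpha})_k$ satisfies \eqref{eq:gain} for all forms $h_J$ with $J\in\Pi$ ample. This is possible by Proposition \ref{prop:hodge} and Lemma \ref{lem:key}.
\end{itemize}
Fix an index $j$ and let $k\to\infty$. We drop $k$ from the notation and write
\[
h=h_J,\qquad F'_\alpha=F_{j,\alpha},\qquad u_\alpha=F_\alpha-F'_\alpha .
\]
Implied constants may depend on $j$.

\smallskip
\emph{Step 1. An upper bound for $h(u_\alpha)$.}
By the second assumption $J\sum F_\alpha^2\ge J\sum F_\alpha'^2$. Together with \eqref{eq:gain} and \eqref{eq:strong} this gives
\[
\frac12\sum_\alpha h(u_\alpha)\le\sum_\alpha\big(h(F_\alpha)-h(F'_\alpha)\big)
\le\frac32\sum_\alpha\frac{(J^2F_\alpha)^2-(J^2F'_\alpha)^2}{J^3}
\le\sum_\alpha\frac{F_\alpha^3\cdot J^2u_\alpha}{J^3}.
\]
In the last inequality we used $a^2-b^2\le2a(a-b)$. By \eqref{eq:strong} and \eqref{eq:tadpole} we have $\sum|F_\alpha^3|\le3J\tau=O(s)$. So \eqref{eq:CS} and the Cauchy--Schwarz inequality yield
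\begin{equation}\label{eq:main}
J^3\sum_\alpha h(u_\alpha)\le8\sum_\alpha(F_\alpha^3)^2=O(s^2).
\end{equation}

\smallskip
\emph{Step 2. We have $L^2=0$, and along a subsequence each $F_\alpha$ is constant modulo $\Z L$.}
We may assume that $s^2/J^3$ is either bounded or tends to infinity.

Suppose first that it is bounded. Then $h(u_\alpha)=O(1)$, so $q_J(u_\alpha)\to0$ by Lemma \ref{lem:compare}. Since $AJ^2\ge s\,AJL$, we also have $q_J(L)\le2AJL/s=O(1)$. Hence the integers $Au_\alpha^2$ and $ALu_\alpha$ vanish for large $k$. The form $(x,y)\mapsto Axy$ is Lorentzian and $AL^2\ge0$, so $u_\alpha$ is a multiple of $L$. Some $u_\alpha$ is non-zero, and therefore $AL^2=0$. The pseudoeffective curve class $L^2$ then vanishes.

Suppose now that $s^2/J^3\to\infty$. From $J^3\ge R\,AJ^2\ge Rs^2AL^2$ we again get $L^2=0$. Since $J^2L\le J^3/s$, we have
\[
h(L)=\frac32\,\frac{(J^2L)^2}{J^3}\le\frac32\,\frac{J^3}{s^2}\longrightarrow0 .
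\]
By \eqref{eq:CS} and \eqref{eq:main} we have $J^2u_\alpha=O(s)$. Hence $J^2F'_\alpha=\frac13F_\alpha^3-J^2u_\alpha=O(s)$. By Proposition \ref{prop:hodge} and Lemma \ref{lem:key}(1) we have $h(L,F'_\alpha)=O(h(L))$. It follows that
\[
JLF'_\alpha=\frac32\,\frac{(J^2L)(J^2F'_\alpha)}{J^3}-h(L,F'_\alpha)=O(1).
\]

This holds for every $j$. Let $W\subset N^1_\R$ be the span of all the classes $F_{j,\alpha}$. Then the linear forms $x\mapsto J_kLx$ are bounded in $W^*$. They lie in the image of the linear map $N^1_\R\to W^*$ sending $M$ to $x\mapsto MLx$. So there is a bounded sequence $M_k\in N^1_\R$ with $(J_k-M_k)Lx=0$ for all $x\in W$. As $R_k\to\infty$, one of the classes $J_k-M_k$ is ample. Call it $A'$.

For the Lorentzian form $A'xy$ the class $L$ is isotropic and $W\subset L^\perp$. So $-A'x^2$ is positive definite on $L^\perp/\R L$. By \eqref{eq:tadpole} we have $\sum_\alpha(-A'F_{k,\alpha}^2)\le A'\tau$ for all $k$. Thus the classes $F_{k,\alpha}$ take only finitely many values modulo $\Z L$.

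\smallskip
\emph{Step 3. Conclusion.}
Pass to the subsequence of Step 2 and take $j$ in it. Then $u_\alpha=x_\alpha L$ for a non-zero vector $x\in\Z^N$. Since $L^2=0$, we have $F_\alpha^3=F_\alpha'^3+3x_\alpha LF_\alpha'^2=O(|x|)$. Now \eqref{eq:main} becomes
\[
\tfrac32\,(J^2L)^2\,|x|^2=O(|x|^2).
\]
This contradicts $J^2L\ge R^2A^2L\to\infty$.
\end{proof}

\begin{cor}\label{cor:cone}
Let $\tau=c_2(X)$. Suppose that the ample cone of $X$ is contained in $\Aut(X)\cdot\Pi$ for a cone $\Pi$ generated by finitely many semiample classes. Then there is $R'$ such that the configurations which are supersymmetric for some ample class of degree at least $R'$ on every curve form finitely many $\Aut(X)$-orbits.
\end{cor}

\begin{proof}
We may assume that $J=\sum t_iL_i\in\Pi$. Let $R$ be as in Theorem \ref{thm:D9}. Choose $t$ such that $t\sum_{i\in I}L_i-RA$ is nef whenever $\sum_{i\in I}L_i$ is ample. For every other subset $I$ the semiample class $\sum_{i\in I}L_i$ vanishes on some curve $C_I$. Choose $R'$ larger than all the numbers $t\sum_{i=1}^pL_iC_I$.

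Now let $I=\{i: t_i\ge t\}$. If $\sum_{i\in I}L_i$ were not ample, we would have $JC_I<R'$. So it is ample, $J-RA$ is nef, and the theorem applies.
\end{proof}

On a Calabi--Yau threefold nef effective divisors are semiample \cite{KMM}. The hypothesis of the corollary is therefore a consequence of the Morrison--Kawamata cone conjecture for $X$.

\section{Boundedness of D7-branes}\label{sec:D7}

We keep the notation of Section \ref{sub:threefolds} and fix $B\in N^1_\Q$. Write $\ch^B=e^{-B}\ch$. For a coherent sheaf $E$ of dimension at most two put
\[
c(E)=\ch_1(E),\qquad\gamma(E)=\ch_2^B(E),\qquad e(E)=\ch_3^B(E).
\]
The class $c(E)$ is effective, so it takes finitely many values when $A^2c(E)$ is bounded.

\begin{defi}
Let $H\in N^1_\R$ be ample. A pure two-dimensional sheaf $E$ is \emph{$H$-balanced} if $H\gamma(E)=0$ and $H\gamma(E')\le0$ for all subsheaves $E'\subset E$.
\end{defi}

These are the semistable sheaves of slope zero. They describe supersymmetric D7-branes on an O3/O7 orientifold in the large volume approximation, with possibly singular and non-reduced support. The D7-tadpole fixes $c(E)$, and the D3-tadpole bounds $e(E)$ from below.

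We first treat a fixed polarization. The passage from one-sided to two-sided bounds by convexity follows \cite[Lemmas 3.3 and 3.5]{MPT}.

\begin{lem}\label{lem:fixed}
Let $d,C>0$. Let $\gF$ be the set of pure two-dimensional sheaves $Q$ with $A^2c(Q)\le d$, $A\gamma(Q)\ge-C$, and $A\gamma(Q')\le C$ for all $Q'\subset Q$. Then $\ch_3^{B'}(Q)$ is bounded above for $Q\in\gF$ and $B'$ in any compact subset of $N^1_\R$. Every subset of $\gF$ on which $e$ is bounded below is a bounded family.
\end{lem}

\begin{proof}
Consider a set of pure two-dimensional sheaves on which the two leading coefficients of the Hilbert polynomial are bounded and the maximal slope is bounded above. By \cite[Theorem 4.4]{La}, any subset on which $\chi$ is bounded below is a bounded family. In particular $\chi$ is bounded above on the whole set. This applies to $\{Q(D):Q\in\gF\}$ for each divisor $D$.

Let $a_Q(B')=e(Q)-(B'-B)\gamma(Q)$. This affine function differs from $\ch_3^{B'}(Q)$ by $(B'-B)^2c(Q)/2$. By Riemann--Roch, $\chi(Q(D))-a_Q(K_X/2-D)$ is bounded on $\gF$ for each $D$. So the functions $a_Q$ are uniformly bounded above at each point of $K_X/2+N^1$, and by convexity on each compact set. If $a_Q(B)=e(Q)$ is bounded below, then so is $a_Q(K_X/2)=2a_Q(B)-a_Q(2B-K_X/2)$, and hence so is $\chi(Q)$.
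\end{proof}

\begin{thm}\label{thm:D7}
Let $\Pi$ be a rational polyhedral nef cone and let $d\ge0$ be an integer. Let $\gE_d$ be the set of sheaves $E$ with $A^2c(E)\le d$ which are $H$-balanced for some ample $H\in\Pi$. Then $e$ is bounded above on $\gE_d$, and every subset of $\gE_d$ on which $e$ is bounded below is a bounded family.
\end{thm}

\begin{proof}
We argue by induction on $d$, the set $\gE_0$ being empty. Both assertions hold for the members of $\gE_d$ which are extensions of two members of $\gE_{d-1}$. So we consider only sheaves $E\in\gE_d$ which are not such extensions. If such an $E$ is balanced for an ample $H\in\Pi$, then $H\gamma(E')<0$ for all saturated subsheaves $0\ne E'\ne E$. Otherwise $E'$ and $E/E'$ would both be $H$-balanced.

\smallskip
\emph{Step 1. Choice of a polarization.}
We claim that $E$ is balanced for every rational ample $H'\in\Pi$ with $H'\gamma(E)=0$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the saturated subsheaves with $H'\gamma(E')>0$ give only finitely many classes $\gamma(E')$. If there are any, let $H''$ be the first point of the segment from $H$ to $H'$ at which one of these classes has degree zero. Then $E$ is $H''$-balanced and has a proper non-zero saturated subsheaf of degree zero, which we have excluded.

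Write $H=\sum_{i\in I}t_iL_i$ with all $t_i>0$. There are finitely many possible sets $I$, so we may fix $I$. From now on we let $A$ denote the ample class $\sum_{i\in I}L_i$. The number $A^2c(E)$ remains bounded. If $A\gamma(E)=0$, then $E$ is $A$-balanced and Lemma \ref{lem:fixed} applies.

Otherwise the numbers $L_i\gamma(E)$, $i\in I$, take both signs. So there is a generator $L$ with $L\gamma(E)\cdot A\gamma(E)<0$, and we may fix it as well. Then $E$ is balanced for $L+\delta A$, with some rational $\delta>0$ depending on $E$. Introduce the additive functions
\[
\deg=A\gamma,\qquad y=L\gamma,\qquad \rho=ALc\ge0 .
\]
The values of $y$ lie in $\eta\Z$ for a fixed $\eta>0$. We have
\begin{equation}\label{eq:balanced}
y+\delta\deg\le0\ \text{ on subsheaves of }E,\qquad y+\delta\deg\ge0\ \text{ on quotients of }E .
\end{equation}
If a pure two-dimensional sheaf has $\rho=0$, then $L$ is numerically trivial on its support. This follows from the Hodge index theorem on a resolution of each component. Such a sheaf therefore has $y=0$.

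\smallskip
\emph{Step 2. A filtration.}
We use the Harder--Narasimhan filtration for the slope $\deg/\rho$. As in \cite{MPT}, numerator and denominator come from independent classes. Here the denominator may vanish, so we give the construction.

We construct $0=E_0\subset\dots\subset E_m=E$ and numbers $x_1>\dots>x_m$ such that each $Q_a=E_a/E_{a-1}$ is pure, $\rho(Q_a)>0$, and
\begin{equation}\label{eq:HN}
\deg Q'\le x_a\rho(Q')\ \text{ for all }Q'\subset E/E_{a-1},\qquad\deg Q_a=x_a\rho(Q_a).
\end{equation}
Suppose that $E/E_{a-1}$ is pure with $\rho>0$, and that its subsheaves with $\rho=0$ have $\deg\le0$. For $a=1$ this holds by \eqref{eq:balanced} and because $y(E)\ne0$.

Let $x_a$ be the maximum of $\deg/\rho$ on the subsheaves of $E/E_{a-1}$ with $\rho>0$. The function $\deg-x_a\rho$ is non-positive on all subsheaves. So those on which it vanishes are closed under sums, and we let $Q_a$ be the largest one. The function is then negative on all non-zero subsheaves of $E/E_a$.

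Suppose that $E/E_a\ne0$. It follows that $E/E_a$ is pure of dimension two, and that its non-zero subsheaves with $\rho=0$ have negative degree. By \eqref{eq:balanced} this forces $\rho(E/E_a)>0$. So the construction continues, with $x_{a+1}<x_a$. It stops after $m\le A^2c(E)$ steps.

\smallskip
\emph{Step 3. An estimate for $e(E)$.}
By \eqref{eq:HN} the sheaves $Q_a(-\lfloor x_a\rfloor L)$ lie in a fixed set $\gF$ as in Lemma \ref{lem:fixed}. Hence $\ch_3^{B+x_aL}(Q_a)$ is bounded above independently of $E$. We have
\[
e(Q_a)=\ch_3^{B+x_aL}(Q_a)+x_a\,y(Q_a)-\tfrac12x_a^2L^2c(Q_a),\qquad L^2c(Q_a)\ge0 .
\]
So $e(E)\le C+\sum_ax_a\,y(Q_a)$ for a constant $C$ independent of $E$.

Suppose that $x_1>0$, and let $b$ be the last index with $x_b>0$. For $a\le b$ we have $\deg E_a>0$. By \eqref{eq:balanced} this gives $y(E_a)<0$, that is, $y(E_a)\le-\eta$. Summation by parts yields
\[
\sum_{a\le b}x_a\,y(Q_a)=\sum_{a<b}(x_a-x_{a+1})\,y(E_a)+x_b\,y(E_b)\le-\eta x_1 .
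\]
Similarly, suppose that $x_m<0$, and let $b'$ be the first index with $x_{b'}<0$. Then $y(E/E_{a-1})\ge\eta$ for $a\ge b'$, and
\[
\sum_{a\ge b'}x_a\,y(Q_a)=x_{b'}\,y(E/E_{b'-1})+\sum_{a>b'}(x_a-x_{a-1})\,y(E/E_{a-1})\le\eta x_m .
\]
In all cases
\[
e(E)\le C-\eta\max_a|x_a| .
\]
This proves the first assertion. If $e(E)$ is bounded below, then the $x_a$ are bounded. By \eqref{eq:HN} the sheaf $E$ itself then lies in a fixed set $\gF$, and Lemma \ref{lem:fixed} gives the second assertion.
\end{proof}

\end{document}
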